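# Domain Size and Wavelength Selection in Slowly Growing Agent Controlled Bistable Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

In a growing tissue of bistable cells coupled by a fast inhibitory agent, a new domain appears where the agent falls to its saddle-node value. We determine the pattern that this mechanism produces when the activator and inhibitor do not diffuse and the growth rate $\delta$ is small. We prove that nucleation proceeds in separate bursts, each of which stops itself. The bursts lay down a central domain and then a periodic array on either side. The widths and the wavelength are proportional to $\delta^{2/5}|\ln\delta|^{-1/5}$. We obtain the prefactors, the positions, the nucleation times and the time course of every burst. The result holds for a general class of activator-inhibitor kinetics, including the modified Fujita model of the shoot meristem.

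---

In Turing's mechanism the wavelength of a pattern is set by diffusion lengths [1]. On a slowly growing domain such patterns add peaks by splitting or insertion [2], and the thresholds can be calculated by treating the length as a static parameter [3].

Battogtokh [4] proposed a different mechanism, combining Kuramoto's indirect coupling [5] with the meristem model of Fujita et al. [6]. The cells are bistable and communicate through a fast diffusing agent. Growth lowers the agent far from an existing domain, and the cells there switch. The evidence consisted of simulations and an estimate of the nucleation site. Battogtokh and Tyson [7] related the domain size to a standing front condition, which requires the active molecules to diffuse.

Without such diffusion, bistable systems have large families of stable discontinuous patterns [8–10], so stability cannot decide which pattern growth selects. The closest dynamical results we know concern other models. Gurevich and Tikhomirov [11] studied "rattling" on lattices of relays, where a definite fraction of the nodes switches on the scale of the lattice. They also reported it, unexplained, in bistable slow-fast systems. Herrmann and Niethammer [12] proved that steady switching can be unstable in a slowly driven mean-field model, and left open the size of the resulting oscillations. None of these works gives the size of a nucleated domain in a continuum of nondiffusing cells.

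In this work we solve that selection problem in one dimension. We take the continuum, fast agent limit of Ref. [4] on a ring of length $L=L_c(1+\delta t)$:

$$
\dot X=F_1(X,Y),\qquad \dot Y=F_2(X,Y)+S_YH,\qquad H-(1+\delta t)^{-2}H_{xx}=X. \tag{1}
$$

The label $x$ is the position of a cell at $L=L_c$, in units of the diffusion length of the agent. The kinetics are smooth, with $\partial_YF_1<0$ and $S_Y>0$, and keep the concentrations in a fixed bounded set.

Eliminating $Y$ in favor of $\dot X$ gives, near the steady states,

$$
M(X,\dot X)\ddot X+\Gamma(X,\dot X)\dot X=\mathcal H(X)-H,\qquad M=-\frac1{S_Y\partial_YF_1}>0. \tag{2}
$$

Here $H=\mathcal H(X)$ is the curve of steady states. A steady state of a cell is linearly stable when $\Gamma>0$ and $k=-\mathcal H'(X)>0$. We make three assumptions.

**(H1)** For $H_c\le H\le H_1$ there are two branches $X_-(H)<X_+(H)$. They are linearly stable, except that the lower one ends at $H_c$ in a generic saddle-node $X_c$, with $\mathcal H''>0$ and $\Gamma>0$. At $H=H_c$, the orbit leaving the saddle-node tends to $X_+(H_c)$.

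**(H2)** The system starts at a length $L_0<L_c$ in a stationary pattern. An arc centered opposite $x=0$ is on the upper branch, and the other cells are on the lower branch. For $L_0\le L\le L_c$ the stationary pattern with these same upper cells has $H<H_1$, and $\min H$ first falls to $H_c$ at $L_c$.

**(H3)** With $\Delta=X_+(H_c)-X_c$, the ratio $\rho=(H_c-X_c)/\Delta$ lies in $(0,1/2)$.

Appendix A verifies these assumptions for the kinetic parameters and initial domain of Fig. 2 of Ref. [4].

We rescale time, and $X$ and $H$ by a common factor, so that $\Gamma(X_c,0)=1$ and $\mathcal H''(X_c)=2$. Let $(X^*,H^*)$ be the stationary pattern at $L_c$, and put $k(x)=-\mathcal H'(X^*(x))$. Let $\psi$ be the continuous solution of $\psi''=(1+1/k)\psi$ for $x\ne0$ with $\psi(0)=1$. Define the positive constants

$$
b=\sqrt{(H_c-X_c)/2},\qquad \gamma=2\int\psi\,(H^*-X^*)\,dx. \tag{3}
$$

With $\lambda=\ln(1/\delta)$, the relevant rates and lengths are

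$$
\omega=\Big(\frac{3b\gamma\delta}{\lambda}\Big)^{1/3},\quad
w=w_0=\Big(\frac{9\gamma^2\delta^2}{10\,b^3\Delta\lambda}\Big)^{1/5},\quad
w_j=2^{-1/5}w\ \ (j\ge1),\quad r_j=\frac{\omega^3}{b^2w_j^2}. \tag{4}
$$

The shape of a burst is given by a problem without parameters:

$$
\frac{d^2\chi}{dz^2}=-\frac{\sqrt z}{\chi^3},\quad \chi(0)=1,\quad \chi'(0)=0;\qquad
\frac{dz}{d\theta}=\chi^2,\quad z(0)=0. \tag{5}
$$

We set $\chi=1$ for $z<0$. As $\theta\to\infty$, $z(\theta)$ increases to the first zero $z_*$ of $\chi$. Appendix E shows that $1.12<\sqrt{z_*}<1.14$. Finally, put

$$
a_j=\sqrt{z_*}\,w_j,\qquad x_0=0,\qquad x_j=\frac{a_0+2(j-1)a_1}{\rho}\quad(j\ge1), \tag{6}
$$

and let $-\tau_0=-2.338\ldots$ be the first zero of the Airy function.

**Theorem.** *Assume (H1)–(H3) and fix any $N\ge0$. As $\delta\to0$ there are times $T_0<\dots<T_{N+1}$, with*

$$
T_0=\frac{\tau_0+o(1)}{\omega},\qquad \delta T_j=\Big(\frac{4b^2}{\gamma}+o(1)\Big)x_j\quad(j\ge1), \tag{7}
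$$

*such that, uniformly for $t\le T_{N+1}$, the set of cells outside the initial arc with $X>X_c+\Delta/2$ differs from*

$$
\bigcup_{j=0}^N\Big\{x:\ (|x|-x_j)^2\le w_j^2\,z\big(r_j(t-T_j)\big)\Big\} \tag{8}
$$

*by a set of length $o(w)$.*

Thus the first burst makes a domain of width $2a_0$, which later bursts do not widen. Each later burst makes a detached pair of domains of width $2a_1$. These form an array with wavelength

$$
\frac{2a_1}{\rho}=\frac{2\sqrt{z_*}}{\rho}\Big(\frac{9\gamma^2}{20\,b^3\Delta}\Big)^{1/5}\frac{\delta^{2/5}}{|\ln\delta|^{1/5}}. \tag{9}
$$

The switched fraction of the array is $\rho$, a balance analogous to the one found for rattling [11]. Since $N$ is arbitrary, the number of nucleations during any fixed increase of length beyond $L_c$ diverges as $\delta\to0$.

The following rough argument explains the exponents.

1. Cells near the saddle-node respond to the agent with susceptibility $1/k\sim1/|x|$. The integral of this response diverges logarithmically, so a change of $H$ near $x=0$ is reduced by a factor of order $\lambda$.
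2. The cell at $x=0$ therefore makes the classical delayed passage through a saddle-node [13,14] at the reduced rate $\omega^3\sim\delta/\lambda$. A cell at distance $w$ follows after a time of order $w^2\lambda/\delta$.
3. A switched interval of width $w$ raises $H$ by about $w/\lambda$. This turns back the cells that are more than a time $(\lambda/w)^{1/2}$ from their jump.

Equating the two times gives $w^5\sim\delta^2/\lambda$. The proof is in Appendices A–D.

In summary, the agent controlled mechanism selects a domain size and a wavelength without any diffusion of the activator or inhibitor, and both are set by the growth rate. By reflection, the theorem also covers a central initial domain with no-flux boundaries. It concerns symmetric patterns and a fixed number of bursts. Our error estimates involve powers of $1/\lambda$, so we do not claim numerical accuracy at moderate growth rates. Finite cell size, a finite response time of the agent, and diffusion of $X$ and $Y$ are not treated.

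## Appendix A: Stationary Patterns

Throughout, $c$ and $C$ are positive constants independent of $\delta$; they may depend on $N$. The symbol $O(\delta^\infty)$ means smaller than every power of $\delta$, and similarly for $O(R^\infty)$. All solutions are even in $x$. Up to logarithms,

$$
w\sim\delta^{2/5}\ \ll\ \omega\sim\delta^{1/3}\ \ll\ r_j\sim\delta^{1/5}.
$$

### 1. Reference patterns

Both branches decrease with $H$. Extend them as constants outside $[H_c,H_1]$. For a given length and a given set of upper cells, the stationary equation for $H$ is then the Euler equation of a strictly convex functional. It has a unique solution, and enlarging the upper set raises $H$.

Suppose two patterns differ by a small relative length $s$ and by a set $\Sigma_+$ of upper cells. Testing the difference of their equations with the difference $h$ of their agents gives

$$
\|h\|_{W^{1,2}}\le C(|s|+|\Sigma_+|). \tag{A1}
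$$

For the pattern in (H2), $H_{xx}>0$ on the lower arc. The maximum principle for $H_x$ on the upper arc then shows that $H$ increases with $|x|$ everywhere.

Put $I_i=\{x:\ ||x|-x_i|\le a_i\}$. A *reference of order $j$* is a stationary pattern $(X^*,H^*)$ at a length $L_c(1+O(w))$ with $\min H^*=H_c$. Its upper set consists of the initial arc and an even set $\Sigma$. We require $\Sigma$ to agree with $\bigcup_{i<j}I_i$ outside $o(w)$-neighborhoods of the end points. Assumption (H2) supplies the reference of order zero. The others are constructed in Appendix D.

Write $\eta^*=H^*-H_c$. Since $H^*_{xx}\ge c$ on lower cells, the minimum of $H^*$ lies in $|x|\le Cw$. Hence $\eta^*\le C(|x|+w)^2$, and near the origin $X^*=X_c+\Delta\mathbf 1_\Sigma+O(|x|+w)$. Integrating the agent equation gives, for small $x\ge0$,

$$
\eta^*_x=2b^2x-\Delta|\Sigma\cap[0,x]|+O(w^2+x^2). \tag{A2}
$$

Therefore

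$$
\eta^*=b^2x^2+O(w^2+w|x|+|x|^3), \tag{A3}
$$

and, off $\Sigma$,

$$
X^*-X_c=-b|x|+O(w+x^2),\qquad k=2b|x|+O(w+x^2).
$$

On $\Sigma$, and away from the origin, $k\ge c$.

We have $2b^2=\rho\Delta$ and $|\Sigma|=2\rho x_j+o(w)$. So beyond the outermost domain, the right side of (A2) is $2b^2(x-x_j)+o(w+x)$. At smaller $x$ it is at most $o(w)$, by induction on $j$. By (H3), $I_j$ is separated from the earlier domains by at least $cw$.

Consequently, on $|x|\le Aw$ with any fixed $A$, the function $q=\eta^*/(bw_j)^2$ satisfies

$$
q=\frac{(|x|-x_j)^2}{w_j^2}+o(1)\ \ \text{beyond the outermost domain},\qquad q\ge z_*+c\ \ \text{at smaller }|x|. \tag{A4}
$$

For $j=0$ the first formula holds throughout.

### 2. The Fujita kinetics

The example of Ref. [4] has

$$
F_1=\Phi(1+1.9X-2Y)-X,\qquad F_2=X/4-Y,\qquad S_Y=1/2,
$$

where $\Phi(Z)=5+5\xi(1+\xi^{20})^{-1/20}$ and $\xi=Z/5-1$. The concentrations are bounded because $0<\Phi<10$.

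Here $\mathcal H=1+1.4X-\Phi^{-1}(X)$. Its two folds are generic and solve $1-(X/5-1)^{20}=1.4^{-20/21}$. This gives $X_c\approx0.313$, $H_c\approx1.20$, an upper fold at $H\approx4.80$, and $\rho\approx0.09$.

The divergence of the cell's vector field is $1.9\Phi'-2<0$. Hence both branches are stable, and there are no periodic or homoclinic orbits. The Poincaré–Bendixson theorem gives (H1), with $H_1=4$.

The diffusion length is $10$, $L_0=12$, and the upper arc is a fraction $0.15$ of the ring. Since $0<X_-<0.32$ and $9.68<X_+<10$, we have $9.68B\le H\le0.32+9.68B$, where $B$ is the agent produced by a unit source on the arc. With $l=L/20$,

$$
\min B=\frac{\sinh0.15l}{\sinh l},\qquad \max B=1-\frac{\sinh0.85l}{\sinh l}.
$$

Thus $\min H>1.36$ at $L=12$ and $\min H<1.14$ at $L=40$, while $\max H<3$ in between. This proves (H2).

## Appendix B: Screening of the Agent

Fix a reference. Measure time from the moment its length is reached, so that the relative excess length is $s=\delta t$. For $j\ge1$ this multiplies $\delta$ and the diffusion coefficient by $1+O(w)$. We suppress these factors, which are absorbed by the errors below.

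Put $e=X-X^*$, $h=H-H^*$, $V=|e|+|\dot X|$ and $\mathcal G=(1-\partial_x^2)^{-1}$. Then

$$
h=\mathcal G(e+f_0),\qquad f_0=(2s+s^2)(X-H).
$$

For a small amplitude $R\ge\omega$, define

$$
\Lambda=\ln(1/R),\qquad \mu=\Lambda^{3/4}R,\qquad W=\Lambda^{3/10}/R,\qquad k_\mu=\max(k,\mu).
$$

Then $\delta\le C\Lambda R^3$, $w\le R^{1.1}$, $k_\mu\ge c(|x|+\mu)$ and $e^{-c\mu W}=O(R^\infty)$.

In this appendix $M$ and $\Gamma$ are evaluated on the reference. The impulse response $E$ of $M\partial_t^2+\Gamma\partial_t+k_\mu$ satisfies

$$
|E|\le Ce^{-ck_\mu t},\qquad |\dot E|\le C(k_\mu e^{-ck_\mu t}+e^{-ct}). \tag{B1}
$$

So a forcing bounded by $1$ produces a response at most $C/k_\mu$, whose time derivative is at most $C$.

### 1. Static response

Let $\mathcal S=(1-\partial_x^2+1/k_\mu)^{-1}$. Positivity and integration of the equation give $\int|\mathcal Sf|(1+1/k_\mu)\le\|f\|_1$. It follows that

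$$
\|\mathcal Sf\|_\infty+\|\partial_x\mathcal Sf\|_\infty\le C\|f\|_1. \tag{B2}
$$

Write the Green function with pole at $0$ as $g\psi_\mu$, with $\psi_\mu(0)=1$. It decreases in $|x|$, and $|\psi_\mu'|\le C(1+|\ln|x||)$. Hence $0\le1-\psi_\mu\le C|x|^{1/2}$, and

$$
\mathcal Sf(0)=g\int\psi_\mu f,\qquad \frac1g=\int\Big(1+\frac1{k_\mu}\Big)\psi_\mu=\frac\Lambda b+O(\ln\Lambda). \tag{B3}
$$

For the reference of order zero, $\psi$ is the monotone limit of $\psi_\mu$ as $\mu\to0$. It gives $\gamma=2\int\psi H^*_{xx}=-2\int\psi_xH^*_x>0$.

For every reference, $\|\psi_\mu-\psi\|_\infty\le CR^{1/12}$. Indeed, both functions are this close to $1$ on $|x|\le R^{1/6}$. Elsewhere their potentials differ by at most $Cw/|x|^3\le CR^{1/2}$, by (A1), and the maximum principle applies. Using (A1) once more,

$$
2\int\psi_\mu(H^*-X^*)=\gamma+O(R^{1/12}). \tag{B4}
$$

### 2. Dynamic response

**Lemma 1.** *Suppose $M\ddot u+\Gamma\dot u+k_\mu u+h=0$ and $h=\mathcal G(u+f)$. Suppose also that $u=-h/k_\mu$ and $\dot u=0$ at an initial time $t_*$. Then*

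$$
\|h-\mathcal Sf\|_\infty\le C\int_{t_*}^t\kappa(t-t')\|\dot f(t')\|_1dt',\qquad
\kappa(t)=\min\Big\{1,\frac{e^{-c\mu t}}{\Lambda\sqrt{\mu t}}\Big\}.
$$

*The kernel satisfies $\int_0^\infty\kappa\le C/(\Lambda\mu)$.*

*Proof.* Put $\mathcal L=k_\mu+\mathcal G$. For the homogeneous equation $M\ddot u+\Gamma\dot u+\mathcal Lu=0$, use the standard damped wave functionals

$$
\mathcal E=\tfrac12\langle M\dot u,\dot u\rangle+\tfrac12\langle u,\mathcal Lu\rangle,\qquad
\mathcal F=K\mathcal E+\langle M\dot u,u\rangle+\tfrac12\langle\Gamma u,u\rangle.
$$

For large fixed $K$, $\mathcal F$ is comparable to $\|u\|_2^2+\|\dot u\|_2^2$. Moreover $\dot{\mathcal E}\le0$ and $\dot{\mathcal F}\le-\mathcal E\le-c\mu\mathcal F$. Since $t\mathcal E(t)/2\le\mathcal F(t/2)$,

$$
\|\mathcal Gu\|_\infty^2\le C\langle u,\mathcal Gu\rangle\le C\mathcal E(t)\le C\min\{\mathcal E(0),\ \mathcal F(0)e^{-c\mu t}/t\}. \tag{B5}
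$$

Take initial data $u=-\mathcal Sf/k_\mu$, $\dot u=0$. Then $\mathcal Lu=-\mathcal Gf$ and $\|u\|_1\le\|f\|_1$, so $\mathcal E(0)\le C\|f\|_1^2$. By (B2) and (B3), $|\mathcal Sf|\le C(\Lambda^{-1}+|x|)\|f\|_1$, so $\mathcal F(0)\le C\|f\|_1^2/(\Lambda^2\mu)$. For these data, $\|\mathcal Gu(t)\|_\infty\le C\kappa(t)\|f\|_1$.

In the forced problem, the pair $(u+\mathcal Sf/k_\mu,\dot u)$ starts at zero. It solves the same first order system with the source $(\mathcal S\dot f/k_\mu,0)$. Also $h-\mathcal Sf=\mathcal G(u+\mathcal Sf/k_\mu)$. Duhamel's formula finishes the proof. ∎

The same functionals apply to any stationary pattern with $k\ge c$. Together with (B1), they show that it is exponentially stable in the supremum norm (compare [9,10]).

### 3. Nonlinear response

We allow large deviations on a small set $\mathcal C\subset[-R,R]$, called the core. Put

$$
J(t)=\int_{t-W}^t\kappa(t-t')\|\dot X(t')\|_{L^1(\mathcal C)}dt',\qquad
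m(t)=\frac b\Lambda\Big(\int_{\mathcal C}e\,dx-\gamma s\Big).
$$

**Lemma 2.** *Fix $C_0$. Suppose that on $[t-W,t]$*

$$
\|h\|_\infty\le C_0\mu^2,\qquad |s|\le C_0\Lambda R^2,\qquad V\le C_0R\ \text{ off }\mathcal C,
$$

*and that $\|e\|_{L^1(\mathcal C)}+J\le C_0\Lambda R^2$ at time $t$. Then, for small $R$, at time $t$,*

$$
\|h\|_\infty\le C\Lambda R^2,\qquad V\le C\mu^2/|x|\quad(|x|\ge\mu), \tag{B6}
$$

$$
H-H_c=b^2x^2+m+O(R^2\Lambda^{-1/4}+J)\quad(|x|\le\Lambda^2R). \tag{B7}
$$

*Proof.* Off the core, Eq. (2) reads

$$
M\ddot e+\Gamma\dot e+ke+h=Q,\qquad |Q|\le CV(V+|h|)\le CRV.
$$

For $|x|\ge\mu$ we have $k\ge c|x|\gg R$. Then (B1) and Gronwall's inequality give $V\le C\mu^2/|x|$ on $[t-3W/4,t]$. On that interval, off the core,

$$
|Q+(k_\mu-k)e|\le Q_0(x):=C\mu R\,\mathbf 1_{|x|\le C\mu}+C\min(R,\mu^2/|x|)^2,
$$

and $\|Q_0\|_1\le C\mu^2R$.

Let $u$ solve the cell equation of Lemma 1 with the actual $h$ and $t_*=t-W$. Then $h=\mathcal G(u+f)$ with $f=e-u+f_0$. We estimate $f$ in three parts.

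- Off the core, $e-u$ is driven by $Q+(k_\mu-k)e$. By (B1), on $[t-W/2,t]$ it has $L^1$ norm $O(\mu R)$, and its time derivative has $L^1$ norm $O(\mu^2R)$.
- On the core, $|u|\le C\mu$ and $|\dot u|\le C\mu^2$. Since $|\mathcal C|\le2R$, $u$ obeys the same two bounds there.
- The agent equation gives $\|\dot f_0\|_1\le C(\delta+|s|\|\dot X\|_1)$.

Therefore

$$
f(t)=e\mathbf 1_{\mathcal C}+2s(X^*-H^*)+O(\mu R)\quad\text{in }L^1,
$$

and $\|\dot f\|_1\le C\mu^2R+C\|\dot X\|_{L^1(\mathcal C)}$ on $[t-W/2,t]$. On the earlier half of the window, $\|\dot f\|_1\le C$ and $\kappa=O(R^\infty)$. Lemma 1 now gives

$$
\|h-\mathcal Sf\|_\infty\le C(\mu R/\Lambda+J)=C(R^2\Lambda^{-1/4}+J).
$$

Since $\|f\|_1\le C\Lambda R^2$, the claims follow from (B2)–(B4) and (A3). ∎

**Corollary.** *Let a stationary pattern with $H\ge H_c$ differ from the reference by a relative length $s$ and an additional upper set $\Sigma_+\subset[-Cw,Cw]$. If $|s|+|\Sigma_+|\le C\Lambda R^2$, then $V\le CR$ off $\Sigma_+$, and (B6), (B7) hold with $\mathcal C=\Sigma_+$ and $J=0$.*

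*Proof.* By (A1), $\|h\|_\infty\le C\Lambda R^2$ and $|h(x)|\le|h(0)|+C\Lambda R^2|x|^{1/2}$. Off $\Sigma_+$, $|e|\le C\min(|h|^{1/2},|h|/k)$.

Use the first bound on $e$ for $|x|\le\Lambda^{-2}$ and the second elsewhere. This gives $|e|\le C\tilde R$, where $\tilde R^2=R^2+|h(0)|$. The proof of Lemma 2 also applies to constant $s$. With amplitude $\tilde R$ it yields $|h(0)|\le CR^2+o(\tilde R^2)$. Hence $\tilde R\le CR$, and the lemma applies with amplitude $R$. ∎

## Appendix C: Cells Near the Saddle-Node

Put $\eta=H-H_c$, $p=\dot X$, $M_c=M(X_c,0)$ and $v=X-X_c+M_cp$.

**Lemma 3.** *Suppose that during $[t-\lambda^2,t]$ a cell stays in a small fixed neighborhood of the saddle-node, with $|\eta|\le\bar\eta$, where $\bar\eta\ge\delta$ is small. Then at time $t$, with $\nu=|v|+\bar\eta^{1/2}$,*

$$
|p|\le C\nu^2,\qquad \dot v=v^2-\eta+O(\nu^3). \tag{C1}
$$

*Let a second such cell, marked by a tilde, have $|\tilde\eta-\eta|\le Cd$ during this interval. Then $D=v-\tilde v$ satisfies, with $\nu=|v|+|\tilde v|+\bar\eta^{1/2}$,*

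$$
\dot D=\big(v+\tilde v+O(\nu^2)\big)D+\tilde\eta-\eta+O(\nu d+\delta^\infty). \tag{C2}
$$

*Proof.* Equation (2) becomes

$$
\dot v=v^2-\eta+Q_1,\qquad \dot p=-(p+\eta)/M_c+Q_2.
$$

Both remainders are smooth and vanish to second order, and $|Q_1|\le C\big(|v|^3+(|v|+|p|)(|p|+|\eta|)\big)$. For large fixed $K$, the quantity $Z=|p|-Kv^2$ obeys $\dot Z\le-cZ+C\bar\eta$. This proves (C1) on the second half of the interval.

There the mean value theorem gives, for $\pi=p-\tilde p$,

$$
\dot D=(v+\tilde v)D+\tilde\eta-\eta+O(\nu^2|D|+\nu|\pi|+\nu d),
$$

$$
\tfrac d{dt}|\pi|\le-c|\pi|+C(\nu|D|+d).
$$

Since $|\dot\nu|\le C\nu^2$, the quantity $Z=|\pi|-K\nu|D|$ obeys $\dot Z\le-cZ+Cd$. Thus $|\pi|\le K\nu|D|+Cd+O(\delta^\infty)$ at time $t$, which proves (C2). ∎

We also need the jump. Suppose $|\eta|\le2\mu^2$, with $\mu$ small. We say that a cell *fires* when $v$ reaches $3\mu$.

After firing, $\dot v\ge v^2/2$ and $|p|\le C\dot v$, until $v$ reaches a small fixed value. As $\mu\to0$, the trajectory near that time converges to the orbit leaving the saddle-node. By (H1), it enters a small neighborhood of the stable upper state in bounded time.

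Hence, from a time $C/\mu$ after firing, the cell stays within $C\mu^2$ of $X_+(H_c)$. Throughout the jump and afterwards,

$$
|\dot X|\le C\mu^2+p_0(t),\qquad \int p_0\,dt\le C. \tag{C3}
$$

## Appendix D: Domain Nucleation and Confinement

We prove the theorem by induction on the bursts. Round $j$ uses the reference of order $j$, and we write $r=r_j$.

Earlier rounds leave an exceptional set $\mathcal B\subset[-Cw,Cw]$ of length $O(\delta^{10})$, which is empty for $j=0$. We always include it in the core, where its contribution is negligible. A cell is *low* if it is on the lower branch of the reference, lies outside $\mathcal B$, and has not fired.

In each stage we choose $R$ and $\mathcal C$ and argue by continuity. We assume $\|h\|_\infty\le\mu^2$, and $V\le4R$ off the core, up to the current time, and then improve these bounds.

Equation (B6) improves the bound on $h$ and gives $V=o(R)$ for $|x|\ge\Lambda^2R$. Upper cells keep $V=O(\mu^2)$ by stability. It remains to control the low cells in the zone $|x|\le\Lambda^2R$. For them put $y=v+b|x|$. Off the core $V=|y|+o(R)$, and Lemmas 2 and 3 give

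$$
\dot y=y^2-2b|x|y-m+O(R^2\Lambda^{-1/4}+J+|v|^3). \tag{D1}
$$

A cell that enters the zone when $R$ increases does so with $y=o(R)$.

### 1. Approach

For $s<0$ define $R$ by $\Lambda R^2=b\gamma|s|$, and take $\mathcal C=\mathcal B$. A round starts at a time with $R$ small and $R\ge cr$, at which the hypotheses of Lemma 2 hold and

$$
-2R\le y\le R/2\quad\text{for the low cells in the zone.} \tag{D2}
$$

For $j=0$ we start at $s=-\epsilon_0$, with $\epsilon_0$ small and fixed. Until then, the stationary patterns form a smooth family of uniformly exponentially stable equilibria of an ordinary differential equation in $L^\infty$. The usual argument of freezing coefficients [15] shows that the solution follows them within $O(\delta)$. The Corollary then gives the starting conditions. For $j\ge1$ they are proved in Section 6 below.

Put $R_1=\omega\lambda^{1/10}$. The amplitude $R$ decreases to $R_1$ at $t_0=-(1+o(1))\lambda^{1/5}/\omega$. Until then, $|\dot R|\ll R^2$ and $R$ changes by a bounded factor over a window $W$.

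In (D1), $m=R^2+O(\delta^{10})$. So the flow points into the interval (D2) at both ends, and (D2) holds up to $t_0$. Likewise, cells with $|x|\le\omega$ reach $v\le-R/2$ within a time $C/R$ and keep this bound.

### 2. Delayed passage

From $t_0$ we keep $R=R_1$. Let $U(t)$ be the supremum of $v$ over low cells with $|x|\le\omega$, and let $t_1$ be the first time after $t_0$ with $U=R_1$.

We have $R_1^2\Lambda^{-1/4}=O(\omega^2\lambda^{-1/20})$ and $\Lambda=\lambda/3+O(\ln\lambda)$. So for $t\le\min(t_1,3/\omega)$, Eq. (D1) becomes

$$
\dot v=v^2-b^2x^2+\omega^3t+o(\omega^2). \tag{D3}
$$

The bound $y\ge-2R_1$ persists. For $|x|\le\omega$, the last bound of Section 1 extends to

$$
v\le-c\,\omega^{3/2}|t|^{1/2}\qquad(-\lambda/\omega\le t\le-1/\omega). \tag{D4}
$$

The function $\mathcal A(\tau)=\mathrm{Ai}'(-\tau)/\mathrm{Ai}(-\tau)$ solves $\mathcal A'=\mathcal A^2+\tau$ and blows up at $\tau_0$. The data (D2) lie below the repelling branch of (D3), and their influence decays by a factor $\exp(-c\lambda^{3/10})$. Comparison gives

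$$
v/\omega=\mathcal A(\omega t-b^2x^2/\omega^2)+o(1), \tag{D5}
$$

locally uniformly in $(\omega t,x/\omega)$ before the blow-up.

For $|x|\ge\omega$ we have $y\le C\omega$ on $0\le\omega t\le\tau_0+o(1)$. For bounded $x/\omega$ this follows from (D5). For $2b|x|\ge5\omega$, the bound $y\le\omega$ is reached soon after $t_0$ and is invariant while $\omega t\le3$.

The continuity argument therefore closes, and $\omega t_1\to\tau_0$.

### 3. Runaway

For $t\ge t_1$ take $R=(R_1U)^{1/2}$ and $\mathcal C=[-\omega,\omega]$, until the time $t_2$ at which $U=r$. We add $\dot U\ge U^2/2$ and $y\ge-3R$ to the assumed bounds.

Then $\|e\|_{L^1(\mathcal C)}\le C\omega U$. By (C1),

$$
J\le C\omega\int_{t_1}^tU^2dt'+C\omega\mu/\Lambda\le C\omega U.
$$

Also $\omega U=\lambda^{-1/10}R^2$ and $U^2\ll\omega$. Thus

$$
\dot y=y^2-2b|x|y+O(\omega U), \tag{D6}
$$

and $\dot v=v^2+O(\omega U)$ in the core. In particular $\dot U=(1+o(1))U^2$.

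The bound $y\ge-2R$ persists. Off the core so does $y\le R/4$: on that boundary $\dot y\le(1/16+o(1))R^2$, whereas $\dot R/4\ge(1/8+o(1))R^2$. The argument closes, and $t_2-t_1\le2/R_1$.

### 4. Profile before the burst

Take two low cells in $[-\omega,\omega]$, and put

$$
d=(|x|+|\tilde x|+w)\,\big||x|-|\tilde x|\big|.
$$

Since $H$ is even and $H_{xx}$ is bounded, $|\tilde\eta-\eta|\le Cd$ at all times. On $[-\lambda/\omega,t_2]$ we have $h_{xx}=o(1)$ off $\mathcal B$. Hence $\tilde\eta-\eta=\eta^*(\tilde x)-\eta^*(x)+o(d)$ there. The preceding bounds also give $\int\nu^2dt\le\lambda^Cr=o(1)$ on this interval.

Set $\phi=\mathrm{Ai}(0)\exp(-\int_0^tv\,dt')$. By (D4), $\phi\le C\exp(-c|\omega t|^{3/2})$ for $-\lambda/\omega\le t\le0$. In particular $\phi(-\lambda/\omega)=O(\delta^\infty)$. The integral of the positive part of $v$ up to $t_2$ is at most $C+2\ln(r/\omega)$, so errors $O(\delta^\infty)$ remain of that order. Integrating (C2) gives, for $0\le t\le t_2$,

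$$
v-\tilde v=\frac{\eta^*(\tilde x)-\eta^*(x)+o(d)}{\phi\tilde\phi}\int_{-\lambda/\omega}^t\phi\tilde\phi\,dt'+O(\delta^\infty). \tag{D7}
$$

Fix $A$ large. By (A2) and (D7), $v$ decreases in $|x|$ on $Aw\le|x|\le\omega$, up to $O(\delta^\infty)$.

Now let both cells lie in $|x|\le Aw$. Choose $K\to\infty$ slowly. By (D5), until $U=K\omega$ the function $\phi$ follows $\mathrm{Ai}(-\omega t)$. At that time $v=(1+o(1))U$ and

$$
v\phi=\big(\mathrm{Ai}'(-\tau_0)+o(1)\big)\omega,\qquad
\int\phi\tilde\phi\,dt'=\frac{\mathrm{Ai}'(-\tau_0)^2+o(1)}{\omega}. \tag{D8}
$$

We used $\int_{-\tau_0}^\infty\mathrm{Ai}^2=\mathrm{Ai}'(-\tau_0)^2$.

The time remaining until $t_2$ is at most $2/(K\omega)$. As long as $v\ge cU$ for all these cells, $\frac d{dt}\ln(v\phi)=O(\omega)$ and $\phi$ decreases. So (D8) persists, and (D7) gives

$$
\frac1{\tilde v}-\frac1v=\frac{\eta^*(\tilde x)-\eta^*(x)+o(d)}{\omega^3}+O(\delta^\infty). \tag{D9}
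$$

The right side is at most $C/r\le C/U$ in absolute value. The supremum $U$ is attained in $|x|\le Aw$, up to $O(\delta^\infty)$. Hence $v\ge U/(C+2)$, and the condition $v\ge cU$ holds until $t_2$ if $c$ is small.

Since $\min\eta^*=0$, we conclude that

$$
\frac{v(x,t_2)}r=\frac1{1+q(x)}+o(1)\qquad(|x|\le Aw). \tag{D10}
$$

The other low cells in the zone have $-o(1)\le y/r\le1/(1+q(Aw))+o(1)$.

### 5. The burst

Take $R=r$ and $\mathcal C=[-Aw,Aw]$. Define $T_j$ as the moment $t_2+1/r$, and put $\theta=r(t-T_j)$. We consider $-1\le\theta\le\lambda^2$.

Let $\iota=1$ for $j=0$ and $\iota=2$ otherwise. Write the length of the set fired in this round as $2\iota w_jn(\theta)$. Since $\Lambda=(1/5+o(1))\lambda$, Eq. (4) gives

$$
2\iota b\Delta w_j/\Lambda=(1+o(1))r^2.
$$

In particular $\|e\|_{L^1(\mathcal C)}\le C\Lambda r^2$. The remaining terms of (D1) are controlled as follows.

- By (C1) and (C3), $J\le o(r^2)+J_1$, where $J_1\le Cw$ and $\int J_1dt\le Cw/(\Lambda\mu)=o(r)$. Thus Lemma 2 applies.
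- Each fired cell is in transit for a time at most $C/\mu$. The time integral of the resulting error in $m$ is also at most $Cw/(\Lambda\mu)$.
- The growth term in $m$ is $O(\omega^2)=o(r^2)$.

Therefore $\hat y=y/r$ obeys

$$
\frac{d\hat y}{d\theta}=\hat y^2-\frac{2b|x|}r\hat y-n+\varepsilon,\qquad
|\varepsilon|\le o(1)+\varepsilon_1(\theta),\quad \int\varepsilon_1d\theta=o(1). \tag{D11}
$$

In the core the coefficient $2b|x|/r$ tends to zero.

The functions $n$ are bounded and nondecreasing. By Helly's theorem, every sequence $\delta\to0$ has a subsequence along which they converge in $L^1_{\rm loc}$. For the limit $n$, let $\alpha$ and $\beta$ solve $u''=nu$, with

$$
(\alpha,\alpha')=(1,0),\qquad (\beta,\beta')=(-1,1)\qquad\text{at }\theta=-1.
$$

Put $z=\beta/\alpha$, so that $z'=\alpha^{-2}$. By (D10), the limit of $\hat y$ in the core is

$$
-\frac{(q\alpha-\beta)'}{q\alpha-\beta}=-\frac{\alpha'}\alpha+\frac1{\alpha^2(q-z)}. \tag{D12}
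$$

The firing threshold $3\mu/r$ tends to infinity, and a zero of $q\alpha-\beta$ is simple. So in the limit a cell fires exactly when $z=q$. By (A4), $n=\sqrt{\max(z,0)}$ as long as $z<z_*+c$.

For $\theta\le0$ this gives $n=0$ and $z=\theta$. For $\theta>0$, regard $\chi=1/\alpha$ as a function of $z$. Then

$$
\chi_z=-\alpha',\qquad \chi_{zz}=-\alpha''\alpha^2=-\sqrt z\,\chi^{-3}.
$$

This is Eq. (5). Since $\alpha$ is finite, $z<z_*$ for every $\theta$, and $z'=\chi^2$ forces $z\to z_*$. The limit is unique, so the whole family converges.

Off the core, comparison in (D11) bounds $\hat y$ above by the positive part of (D12) at $q=q(Aw)$, plus $o(1)$. This is less than $1$ for large $A$. All low cells in the zone satisfy $\hat y\ge-\sqrt{\sup n}-o(1)$. The continuity argument thus closes on every bounded interval of $\theta$.

### 6. Confinement and the next round

Fix a small $\epsilon>0$. By (D12), there is a time $\Theta$ at which, for small $\delta$:

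- all low cells with $q\le z_*-\epsilon$ have fired, and $n>1$;
- all low cells in the zone that have $q\ge z_*+\epsilon$, or lie off the core, have $\hat y<1/3$.

Since $n$ cannot decrease, (D11) shows that a cell with $\hat y\le1/3$ at any time after $\Theta$ keeps $\hat y\le1/3+o(1)$. Thus all bounds extend to $\theta=\lambda^2$. As $\epsilon$ is arbitrary, the set $\Sigma_+$ fired by $\theta=\lambda^2/2$ agrees with $I_j$ outside $o(w)$-neighborhoods of the end points.

Call a cell undecided if it stays low with $\hat y>1/3$ throughout $[\Theta,\lambda^2/2]$. Such cells lie near the end points of $I_j$, where $|\eta^*_x|\ge cw$. Suppose two of them, near the same end point, are at least $\delta^{10}$ apart.

At $t_2$, Eq. (D9) gives $|D|\ge cr^2d/\omega^3\gg d/r$. By (C2), $\frac d{dt}|D|\ge-Cr|D|-Cd$ up to $\Theta$, so $|D|\gg d/r$ still holds at $\Theta$. Afterwards $\frac d{dt}|D|\ge r|D|/2-Cd$. Then $|D|$ grows by a factor $e^{c\lambda^2}$, which contradicts $|D|\le C\mu$.

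Hence the undecided set has length $O(\delta^{10})$. We add it to $\mathcal B$.

Next, add $\Sigma_+$ to the upper set and consider the stationary patterns with $0\le s\le Cw$. At $s=0$ we have $H\ge H_c$, by comparison. As long as this inequality holds, the Corollary gives

$$
\min H-H_c=\frac b\Lambda\big(\Delta|\Sigma_+|-\gamma s\big)+o(r^2).
$$

By continuity, the minimum equals $H_c$ at some

$$
s_+=(1+o(1))\Delta|\Sigma_+|/\gamma. \tag{D13}
$$

This pattern is the reference of order $j+1$. It differs from the old one by $O(\Lambda r^2)$ in $H$, and by $O(r)$ in $X$ off $\Sigma_+$.

At $\theta=\lambda^2$ the actual excess length is $O(\delta/\omega)=o(s_+)$. The amplitude of Section 1 for the new reference is therefore $R=(z_*^{1/4}+o(1))r$. The low cells in the zone satisfy $-(1+o(1))R\le y\le(1/3+o(1))r$, which implies (D2). The cells of $\Sigma_+$ have been within $C\mu^2$ of the upper state throughout the last window. So the hypotheses of Lemma 2 hold for the new reference, and round $j+1$ starts.

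No low cell leaves the vicinity of the lower branch in Sections 1–3. Sections 5 and 6 therefore give (8). The formula for $T_0$ follows from $\omega t_1\to\tau_0$. Summing (D13), with $|\Sigma|=2\rho x_j+o(w)$ and $\rho\Delta=2b^2$, gives the rest of (7). ∎

## Appendix E: Calculation of $z_*$

The function $P=\chi^2$ satisfies $PP'''=-z^{-1/2}$, with $P(0)=1$ and $P'(0)=P''(0)=0$. Put $\zeta=z^{5/2}$.

Since $P\le1$, three integrations give $P\le1-8\zeta/15$. Hence $z_*$ is finite and $z_*^{5/2}\le15/8$.

For the lower bound, write $P=1-\sum_{i\ge1}c_i\zeta^i$ and $1/P=\sum_{i\ge0}g_i\zeta^i$. Then $g_0=1$ and

$$
c_i=\sigma_ig_{i-1},\qquad g_i=\sum_{l=1}^ic_lg_{i-l},\qquad \sigma_i=\frac8{5i(5i-2)(5i-4)}.
$$

The first four $\sigma_i$ sum to less than $0.556$. An integral comparison bounds the remainder by $1/320$. So $\sigma=\sum\sigma_i<0.56$.

For $\zeta<1/\sigma$, induction gives $0<g_i\zeta^i\le1$. The series therefore converges, and $P\ge1-\sigma\zeta>0$. Thus $1.78<z_*^{5/2}\le1.875$, which gives $1.12<\sqrt{z_*}<1.14$.
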